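\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\SD}{\operatorname{SD}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

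\title[Independence of Hamming Weights]{Independence of Hamming Weights in Linear Codes and its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamming slices, sum-of-digits function, systems of linear equations, Shamir secret sharing, leakage resilience, entropy}
\subjclass[2020]{Primary 11B30; Secondary 11A63, 94A62}

\begin{document}

\begin{abstract}
Let $N\geq2$ be any integer, let $n=\lceil\log_2N\rceil$, and let $X$ be uniform on a coset of a linear code of length $m$ over $\ZZ/N\ZZ$ with dual distance at least $t\geq3$. We prove that the binary Hamming weights of the coordinates of $X$ are within statistical distance
\[
  C^m\,n^{1-t/2}
\]
of being independent, where $C$ is an absolute constant. Thus Shamir's scheme resists Hamming-weight leakage over every large prime field, for every threshold $t\geq 3$, every choice of evaluation points, and up to $ct\log n$ parties. For fixed $m$ we also obtain an asymptotic count of the codewords in any product of Hamming slices whose weights are $n/2+o(n^{1-1/t})$. The power $n^{1-t/2}$ and this range of weights are both optimal. The main step is an entropy bound for the dual codewords whose binary expansions have few digit changes.
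\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Can the binary digit sums of several residues detect that the residues satisfy linear equations?

The distribution of digit sums in residue classes was studied by Gel'fond~\cite{Gelfond}, and sets with a fixed digit sum by Mauduit and S\'ark\"ozy~\cite{MS}. Recent work counts solutions of a single equation in such sets. Thomas~\cite{Thomas} treats sums of three integers with nearly average digit sums in bases $g\geq3$. Biswas, Hwang, Maji, Shkredov, and Ye~\cite{Energy} estimate the additive energy of a Hamming slice modulo $2^n-1$ and deduce an asymptotic count for sums of three dilates. Their paper is the starting point of this one.

The same question arises in side-channel analysis, where the Hamming weight of a stored value is a standard model of what a device leaks. Faust, Masure, Micheli, Orlt, and Standaert~\cite{FMMOS} proved that additive sharing with at least five shares withstands this leakage modulo a Mersenne prime. The manuscript~\cite{Beyond} lowers five to three, allows moduli sufficiently close to $2^n$, and improves the decay exponent for $t$ shares from $t/4$ to the optimal $t/2$. Inner-product masking is treated in~\cite{IPM}. In these results the shares satisfy one equation. In Shamir's scheme~\cite{Shamir} with more parties than the threshold they satisfy a system of equations, whose coefficients can be arbitrary residues.

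We treat every modulus and every system in which the variables are pairwise independent. Let
\[
  N\geq2,\qquad n=\lceil\log_2N\rceil,\qquad R=\ZZ/N\ZZ .
\]
Residues are identified with $0,\ldots,N-1$, and $\wt(x)$ is the binary digit sum of $x$. Put
\[
  S_w=\{x\in R:\wt(x)=w\},\qquad \delta_w=|S_w|/N .
\]
A \emph{code} is a subgroup $\cC\leq R^m$. Let $X=(X_1,\ldots,X_m)$ be uniform on a coset of $\cC$. The code has \emph{dual distance at least $t$} if any $t-1$ coordinates of $X$ are independent and uniform on $R$. For $w\in\{0,\ldots,n\}^m$ we compare
\[
  P(w)=\Pr[X\in S_{w_1}\times\cdots\times S_{w_m}]
  \qquad\text{and}\qquad
  Q(w)=\delta_{w_1}\cdots\delta_{w_m}.
\]
Their statistical distance is $\SD(P,Q)=\frac12\sum_w|P(w)-Q(w)|$.

\subsection{Main results}
In Theorems~\ref{thm:leak}--\ref{thm:point}, $3\leq t\leq m$ and the code has dual distance at least $t$. Nothing else is assumed about $N$, the code, or the coset. The constants $C$ and $C_0$ are absolute.

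\begin{theorem}[Independence of the weights]\label{thm:leak}
We have
\[
  \SD(P,Q)\leq C^m\,n^{1-t/2}.
\]
In particular, consider Shamir's scheme over a prime field of order $N>m$, with $m$ parties, reconstruction threshold $t$, and any distinct nonzero evaluation points. The Hamming weights of all $m$ shares distinguish two secrets with advantage at most $2C^mn^{1-t/2}$.
\end{theorem}

The bound is at most $n^{-t/12}$ whenever $m\leq ct\log n$, for a small absolute $c>0$. This includes threshold $3$ with $\Omega(\log n)$ parties, and any fixed ratio $t/m$ with arbitrarily many parties once the field is large enough. The case $t=2$ must be excluded, since $\wt(x)+\wt(-x)=n$ for $x\neq0$ when $N=2^n-1$.

The second theorem counts solutions in individual slices, which may be much sparser than the central ones.

\begin{theorem}[Solutions in Hamming slices]\label{thm:count}
Let $D\geq\sqrt n$ and suppose that $\eta=C^mn(D/n)^t\leq1$. If $|w_i-n/2|\leq D$ for every $i$, then
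\[
  |P(w)-Q(w)|\leq\eta\,Q(w).
\]
For fixed $m$, therefore, $P(w)\sim Q(w)$ whenever every $w_i$ is $n/2+o(n^{1-1/t})$.
\end{theorem}

For three dilates of a slice modulo $2^n-1$, the asymptotic of~\cite{Energy} requires $|w-n/2|=O(\sqrt{n\log n})$ and has relative error $O(n^{-1/4})$ at the center. Theorem~\ref{thm:count} gives the range $o(n^{2/3})$ and the error $O(n^{-1/2})$ for every modulus. It also counts arithmetic progressions of any length; see Corollary~\ref{cor:count}.

Both theorems follow from one pointwise inequality.

\begin{theorem}[Pointwise estimate]\label{thm:point}
Let $\beta\geq n^{-1/2}$ and suppose that $\eta=C_0^mn\beta^t\leq1$. For every $b\in[-\beta,\beta]^m$ and every $w$,
\[
  |P(w)-Q(w)|\leq\eta\,n^{-m/2}\prod_{i=1}^m\cosh(b_i/2)^n\,e^{-b_i(w_i-n/2)} .
\]
\end{theorem}

The choice $m=t=4$, $b=0$, $\beta=n^{-1/2}$ shows that the additive energy of $S_w$ is $|S_w|^4/N+O(N^3n^{-3})$ for all $w$. This extends the main estimate of~\cite{Energy} to every modulus.

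\begin{theorem}[Optimality]\label{thm:lower}
Fix $t\geq3$ and nonzero integers $c_1,\ldots,c_t$, and allow all constants to depend on them. For $N$ coprime to $c_1\cdots c_t$ and $s\in R$, let $P_s$ be the law of the weights of a uniform solution of $c_1x_1+\cdots+c_tx_t=s$. There is $c>0$ such that, for all large $N$, some $s$ has the following properties.
\begin{enumerate}
\item $\SD(P_s,Q)\gg n^{1-t/2}$.
\item For every $D\in[\sqrt n,\,cn^{1-1/t}]$ there is $w$ with $w_i=n/2+O(D)$ for all $i$ and
\[
  |P_s(w)-Q(w)|\gg n(D/n)^t\,Q(w)>0 .
\]
\end{enumerate}
In particular, for fixed $3\leq t\leq m$ and every large prime $N$, the best advantage against Shamir's scheme with evaluation points $1,\ldots,m$ is $\asymp n^{1-t/2}$.
\end{theorem}

We do not determine the right dependence on $m$. Theorem~\ref{thm:leak} is trivial once $m/t$ exceeds a constant multiple of $\log n$, and we do not know whether security persists there for all evaluation points.

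\subsection{Fourier Moments, Gowers Norms, and General Leakage}
For one equation, the Fourier expansion of $P(w)$ runs over a single frequency, and H\"older's inequality reduces it to moments of $\widehat{1_{S_w}}$. With $t=3$ and $m\geq4$ the systems include four-term progressions, for which Fourier moments are insufficient in general. Gowers norms control such systems, but they miss the correct rate. By the lower bound in~\cite{Energy}, the $U^2$ norm of $1_{S_w}/\delta_w-1$ can be of order $n^{-1/4}$ for a nearly central slice, and the higher norms are at least as large. A carry automaton is not available either, because its size grows with the coefficients.

There is also a substantial literature on \emph{arbitrary} leakage from Shamir shares, beginning with Benhamouda, Degwekar, Ishai, and Rabin~\cite{BDIR}. One bit per share is now known to be harmless for $t/m$ slightly below $1/2$, as $m\to\infty$~\cite{Nguyen,SW,ZWK}. For $t/m$ bounded above $1/2$, a small multiple of $\log m$ bits is harmless~\cite{Nguyen}; this covers Hamming weights when $m$ exceeds a large power of $n$. On the other hand, $\log_2t+O(1)$ suitably chosen bits per share break every scheme with linear reconstruction~\cite{BS}. A Hamming weight carries about $\frac12\log_2n$ bits, so for bounded $t$ no theorem about arbitrary leakage can imply Theorem~\ref{thm:leak}.

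Even a slight change of the leakage function can be fatal. The Hamming distance from $x$ to the word $\cdots1010$ determines $x$ modulo $3$. Leaked from three additive shares, it distinguishes the secrets $0$ and $1$ with constant advantage.

\subsection{Entropy and the Proof Overview}
We estimate the joint characteristic function of the weights at angles $\theta_1,\ldots,\theta_m$, with a small real tilt. Small and large angles need different arguments.

\head{From small angles to sparse dual codewords.}
For small $\theta$, the Fourier coefficient of $e^{\imath\theta\wt(x)}$ at $\xi$ is governed by the positions at which the binary expansion of $\xi/N$ changes digit. We cover these positions by intervals. Each interval contributes a factor $O(|\theta|)$, and each covered position a factor close to $1/2$. This description is valid for every $N$. It remains to bound a weighted count of dual codewords with short covers.

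\head{Counting by entropy.}
Choose a dual codeword according to these weights, and hide its cover among random decoy intervals. Revealing the combined family costs an amount of entropy that the factors $O(|\theta|)$ pay for. The remaining uncertainty is bounded by a nullity function, defined on sets of digit positions. This function is supermodular, so the worst decoys are those that occupy entire coordinates. It vanishes on any $t-1$ coordinates, so entire coordinates are costly only when $t$ of them occur together. For fixed $m$ the count is therefore $\exp(O(1+n|\theta|^t))$, whatever the coefficients. At the Gaussian scale $|\theta|\asymp n^{-1/2}$, the quantity $n|\theta|^t$ is the rate $n^{1-t/2}$.

\head{Large angles.}
Here we apply the Cauchy--Schwarz inequality $O(m/t)$ times, in directions supported on well separated digits. The resulting average factors over short windows of digits, and a positive proportion of the windows exhibit cancellation. This step is the essential source of the restriction $m/t\ll\log n$; the entropy count depends only polynomially on $m/t$.

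\head{Relation to other methods.}
The idea of bounding a weight enumerator by the nullity of a random set of coordinates is due to Samorodnitsky~\cite{Sam}, for binary codes. Our proof is different and has to accommodate carries. It uses the submodularity of the entropy of independent sums~\cite{KV,Madiman} and the argument behind Shearer's lemma~\cite{CGFS}. Hiding a structure in a random set is familiar from work on the sunflower lemma~\cite{ALWZ}. Gowers uniformity of digital functions was proved in~\cite{Kon,FK}; we give a direct argument with explicit dependence on the order, in the spirit of~\cite{VW}. Grouping coordinates so that Cauchy--Schwarz retains many factors is taken from Nguyen~\cite{Nguyen}; see also~\cite{SW}. The lower bound combines the frequencies found in~\cite{Energy} with a classical Riesz product.

\head{Organization.}
Section~\ref{sec:not} fixes notation. Sections~\ref{sec:leak} and~\ref{sec:count} derive Theorems~\ref{thm:leak} and~\ref{thm:count} from Theorem~\ref{thm:point}. Sections~\ref{sec:cover} and~\ref{sec:entropy} treat small angles, and Section~\ref{sec:large} treats large ones. Theorem~\ref{thm:point} is proved in Section~\ref{sec:point}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

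\subsection{AI Disclosure}
This paper, including its proofs, was produced by an AI system. It has not been independently refereed.

\section{Notations and Conventions}\label{sec:not}

We write $[m]=\{1,\ldots,m\}$ and $\e(y)=\exp(2\pi\imath y)$, and $\|y\|$ is the distance from $y$ to $\ZZ$. Intervals of digit positions are intervals of integers. Logarithms, entropy $H$, and mutual information $I$ are in base $2$. The elementary symmetric polynomial of degree $t$ is $\sym_t$. Within proofs, $C$ is an absolute constant that may change from line to line.

For $f\colon R\to\mathbb C$ put $\widehat f(\xi)=N^{-1}\sum_{x\in R}f(x)\e(-x\xi/N)$. The dual of $\cC$ is
\[
  \cD=\{\xi\in R^m:\xi\cdot x=0\text{ for all }x\in\cC\}.
\]
If $X$ is uniform on $x^0+\cC$, then
\begin{equation}\label{eq:dual}
  \EE\prod_if_i(X_i)=\sum_{\xi\in\cD}\e(\xi\cdot x^0/N)\prod_i\widehat{f_i}(\xi_i).
\end{equation}
Hence $\cC$ has dual distance at least $t$ exactly when $\cD$ has \emph{distance at least $t$}, meaning that each nonzero element of $\cD$ has at least $t$ nonzero coordinates.

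For $x=\sum_{j<n}x_j2^j\in R$ and $S\subseteq[0,n)$, let $\chi_S(x)=\prod_{j\in S}(2x_j-1)$. For $\zeta\in\mathbb C$ put $f_\zeta(x)=\exp(\zeta(\wt(x)-n/2))$. When $|\zeta|\leq1$,
\begin{equation}\label{eq:walsh}
  f_\zeta=\cosh(\zeta/2)^n\sum_S\tanh(\zeta/2)^{|S|}\chi_S .
\end{equation}
We majorize the Fourier transform of this sum using
\[
  M_\eps(\xi)=\sum_{S\subseteq[0,n)}\eps^{|S|}\,|\widehat{\chi_S}(\xi)| .
\]
This is a polynomial in $\eps$ with nonnegative coefficients. Its constant term vanishes if $\xi\neq0$.

\section{Leakage Resilience}\label{sec:leak}

We derive Theorem~\ref{thm:leak} from Theorem~\ref{thm:point}. We may assume $C_0^mn^{1-t/2}\leq1$, since otherwise there is nothing to prove. Take $\beta=n^{-1/2}$ and $b_i=\beta\sgn(w_i-n/2)$. As $\cosh(\beta/2)^n\leq e^{1/8}$,
\[
  |P(w)-Q(w)|\leq C^mn^{1-t/2}\prod_in^{-1/2}e^{-|w_i-n/2|/\sqrt n}.
\]
Each factor has bounded sum over $w_i$, which proves the first assertion.

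The Shamir shares of a secret $s$ are the values, at $m$ distinct nonzero points, of a uniform polynomial of degree less than $t$ with constant term $s$. They are uniform on a coset of a code, and by interpolation any $t-1$ of them are independent and uniform. The law $Q$ does not depend on $s$, so the triangle inequality gives the second assertion.\qed

\section{Counting Solutions in Slices}\label{sec:count}

We derive Theorem~\ref{thm:count} from Theorem~\ref{thm:point}. If $C$ is large, the hypothesis $\eta\leq1$ gives $D\leq n/4$, and Theorem~\ref{thm:point} applies with $\beta=8D/n$. Choose $b_i$ by $e^{b_i}=w_i/(n-w_i)$, so that $|b_i|\leq\beta$. By Stirling's formula,
\[
  n^{-1/2}\cosh(b_i/2)^ne^{-b_i(w_i-n/2)}
  =\frac{n^{-1/2}\,2^{-n}n^n}{w_i^{w_i}(n-w_i)^{n-w_i}}
  \ll2^{-n}\binom n{w_i}\leq4\cdot2^{-n}\binom{n-1}{w_i}\leq4\delta_{w_i}.
\]
The last step uses $2^{n-1}<N\leq2^n$. Multiplying over $i$ proves the theorem.\qed

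\begin{corollary}\label{cor:count}
Let $D\geq\sqrt n$, let all weights lie within $D$ of $n/2$, and let $a_1,a_2,a_3\in R^\times$.
\begin{enumerate}
\item If $D=o(n^{2/3})$, every $x\in R$ has $\delta_{w_1}\delta_{w_2}\delta_{w_3}N^2(1+O(D^3/n^2))$ representations $x=a_1x_1+a_2x_2+a_3x_3$ with $x_i\in S_{w_i}$.
\item If $D=o(n^{3/4})$, the set $a_1S_{w_1}+a_2S_{w_2}$ misses $O(ND^4/n^3)$ residues.
\item If $D=o(n^{2/3})$, $k\geq3$ is fixed, and $N$ is coprime to $(k-1)!$, then $\delta_w^kN^2(1+O_k(D^3/n^2))$ pairs $(x,y)\in R^2$ satisfy $x,x+y,\ldots,x+(k-1)y\in S_w$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (3) are cases of Theorem~\ref{thm:count} with $t=3$. For (2), apply it with $t=4$ to $a_1x_1+a_2x_2=a_1x_3+a_2x_4$. This gives the sum of the squares of the representation counts, and Cauchy--Schwarz bounds their support from below.
\end{proof}

\section{Covering the Digit Changes}\label{sec:cover}

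Write $\alpha\in\RR/\ZZ$ as $\sum_{j\geq0}\alpha_j2^{-j-1}$, with digits that are not eventually all $1$. A position $j$ is a \emph{change} if $\alpha_j\neq\alpha_{j+1}$. A set $T\subseteq[0,n)$ \emph{covers} $\alpha$ if it contains $n-1$ and every change in $[0,n)$.

Let $\alpha=\xi/N$, $\mathsf c_j=|\cos\pi2^j\alpha|$, and $\mathsf s_j=|\sin\pi2^j\alpha|$. The binary expansion of $N$ partitions $[0,N)$ into aligned blocks of distinct lengths $2^l$. On such a block the digits $x_j$ with $j\geq l$ are constant, and the sum defining $\widehat{\chi_S}(\xi)$ factors over the other digits. Summing over $S$ and using $N>2^{n-1}$, we obtain
\begin{equation}\label{eq:blocks}
  M_\eps(\xi)\leq2\sum_{l=0}^n\Bigl(\frac{1+\eps}2\Bigr)^{n-l}\prod_{j<l}(\mathsf c_j+\eps\mathsf s_j).
\end{equation}
In particular, $M_\eps(0)\leq5$ for $\eps\leq1/5$.

\begin{lemma}\label{lem:cover}
Let $0<\eps\leq\gamma\leq1$ and $\xi\in R$. There are $k\geq0$ and nonempty intervals $I_0,\ldots,I_k\subseteq[0,n)$, with $n-1\in I_0$ and $I_1,\ldots,I_k$ distinct, whose union covers $\xi/N$ and whose total length $L=\sum_v|I_v|$ satisfies
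\[
  M_\eps(\xi)\leq\frac{16}\gamma\Bigl(\frac{4\eps}\gamma\Bigr)^k2^{-(1-8\gamma)L}.
\]
\end{lemma}

\begin{proof}
Since $\sum_{l\leq n}(1+\gamma)^{l-n}\leq2/\gamma$, \eqref{eq:blocks} gives an $l$ with
\[
  M_\eps(\xi)\leq\frac4\gamma(1+\gamma)^{2(n-l)}2^{l-n}\prod_{j<l}(\mathsf c_j+\eps\mathsf s_j).
\]
Let $S=\{j<l:\mathsf c_j<\eps/\gamma\}$ and $k=|S|$. We have $\mathsf c_j+\eps\mathsf s_j\leq(1+\gamma\mathsf s_j)\max(\mathsf c_j,\eps/\gamma)$, so
\begin{equation}\label{eq:split}
  M_\eps(\xi)\leq\frac4\gamma\Bigl(\frac\eps\gamma\Bigr)^k
  \exp\Bigl(2\gamma(n-l)+\gamma\sum_{j<l}\mathsf s_j\Bigr)\,2^{l-n}\prod_{j<l,\ j\notin S}\mathsf c_j .
\end{equation}

The set $S$ cuts $[0,l)\setminus S$ into $k+1$ possibly empty runs $[a,b)$, with $b\in S$ or $b=l$. Let $a'$ be the first change in a run, or $a'=b$ if it has none. Then
\begin{equation}\label{eq:run}
  \prod_{a\leq j<b}\mathsf c_j\leq2\cdot2^{-(b-a')}.
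\end{equation}
This is trivial if $a'=b$. Otherwise $\|2^a\alpha\|\geq2^{-(a'-a+2)}$, so $\mathsf s_a\geq2^{-(a'-a+1)}$, and the product equals $\mathsf s_b/(2^{b-a}\mathsf s_a)$.

To a run with $b\in S$ assign the interval $I_v=[a',b]$. Its product is at most $4\cdot2^{-|I_v|}$ by~\eqref{eq:run}. To the last run assign $I_0=[\min(a',n-1),n-1]$. Its product, multiplied by $2^{l-n}$, is at most $4\cdot2^{-|I_0|}$. The union $T$ of these intervals covers $\alpha$, and $n-l\leq|I_0|\leq L$.

Finally, if $j'$ is the first element of $T$ with $j'\geq j$, then $\alpha_j=\cdots=\alpha_{j'}$, and so $\mathsf s_j\leq\pi2^{-(j'-j+1)}$. Thus $\sum_{j<l}\mathsf s_j\leq\pi|T|\leq\pi L$. Insert these bounds in~\eqref{eq:split} and use $2+\pi<8\ln2$.
\end{proof}

\section{Entropy of Sparse Dual Codewords}\label{sec:entropy}

In this section $2\leq t\leq m$, and $\cD\leq R^m$ has distance at least $t$. The goal is the following bound.

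\begin{proposition}\label{prop:small}
Let $\Gamma\geq(36m/t)^9$ and $0<\eps_1,\ldots,\eps_m\leq1/\Gamma$. Let $\bar\eps$ be the mean of the $\eps_i$, and put $u=n(\Gamma\bar\eps)^t$. Then
\[
  \sum_{\xi\in\cD\setminus\{0\}}\prod_iM_{\eps_i}(\xi_i)\leq12^m\,u\,e^u .
\]
\end{proposition}

\subsection{A Nullity Function}
Let $\GG=\frac1{2^nN}\ZZ/\ZZ$. An element of $\GG$ is specified by its first $n$ binary digits and a remainder in $[0,2^{-n})$, which has $N$ possible values. The digit positions of a point of $\GG^m$ form the set $\Omega=[m]\times[0,n)$. We call $\{i\}\times[0,n)$ a \emph{row}, and write $\Omega_J$ for the union of the rows indexed by $J$.

For $T\subseteq\Omega$, let $\cB(T)$ consist of the points of $\GG^m$ whose digits vanish on $\Omega\setminus T$. Let $Y_T$ be uniform on $\cB(T)$. Write $[y]$ for the class of $y$ modulo $\{\xi/N:\xi\in\cD\}$, and define
\begin{equation}\label{eq:nu}
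  \nu(T)=H(Y_T\mid[Y_T])=|T|+m\log N-H([Y_T]).
\end{equation}

\begin{lemma}\label{lem:nu}
If $T$ meets at most $t-1$ rows, then $\nu(T)=0$. For $z\in\Omega\setminus T$, the increment $\nu(T\cup\{z\})-\nu(T)$ lies in $[0,1]$ and is nondecreasing in $T$.
\end{lemma}

\begin{proof}
Suppose $y,y'\in\cB(T)$ and $y-y'=\xi/N$ with $\xi\in\cD$. In a row that misses $T$, both coordinates lie in $[0,2^{-n})$. Since $2^{-n}\leq1/N$, that coordinate of $\xi$ is zero. If $T$ meets at most $t-1$ rows, it follows that $\xi=0$. This proves the first claim.

For the second, write $Y_{T\cup\{z\}}=Y_T+\kappa y_z$, where $\kappa$ is an independent fair bit and $y_z$ has a single digit $1$, at $z$. By~\eqref{eq:nu}, the increment is $H(\kappa\mid[Y_T+\kappa y_z])\in[0,1]$. Enlarging $T$ adds an independent summand to $Y_T$, which cannot decrease this conditional entropy.
\end{proof}

\begin{lemma}\label{lem:shearer}
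Let $U\subseteq\Omega$ be a random set whose intersections with the rows are independent. Suppose that $\Pr[(i,j)\in U]\leq p_i\leq1$ for all $(i,j)$, and that $\sum_ip_i\leq(t-1)/2$. For every fixed $T\subseteq\Omega$,
\[
  \EE\,\nu(T\cup U)\leq\Bigl(1-\frac{t-1}{2m}\Bigr)|T|+n\sym_t(p).
\]
\end{lemma}

\begin{proof}
Condition on $U$ outside row $i$, and regard $\nu(T\cup U)$ as a function $\phi(V)$ of the part $V\subseteq[0,n)$ of $U$ in row $i$. Put $d_j=\phi([0,j])-\phi([0,j))\geq0$. Adding the elements of $V$ in increasing order, Lemma~\ref{lem:nu} gives $\phi(V)\leq\phi(\emptyset)+\sum_{j\in V}d_j$. Hence
\[
  \EE\,\phi(V)\leq(1-p_i)\phi(\emptyset)+p_i\phi([0,n)).
\]
Treating the rows in turn, we get $\EE\,\nu(T\cup U)\leq\EE\,\nu(T\cup\Omega_J)$, where $J$ contains each $i$ independently with probability $p_i$.

We claim that
\[
  \nu(T\cup\Omega_J)\leq\Bigl(1-\frac{t-1-|J|}m\Bigr)|T|+n\binom{|J|}t .
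\]
By Lemma~\ref{lem:nu}, the nullity of a set is at most the number of its elements outside any $t-1$ chosen rows. If $|J|\geq t-1$, choose rows of $J$; this gives the bound $|T|+n(|J|-t+1)$, which suffices. Otherwise choose the rows of $J$ and the $t-1-|J|$ other rows that contain the most of $T$. These rows contain at least a fraction $(t-1-|J|)/m$ of $T$, and the claim follows again.

Now use $\EE|J|\leq(t-1)/2$ and $\EE\binom{|J|}t=\sym_t(p)$.
\end{proof}

\subsection{Confining the Carries}
Fixing one digit for each interval of a cover keeps all carries from leaving a trace outside it.

\begin{lemma}\label{lem:guard}
Let $\alpha\in\GG^m$, and suppose that row $i$ of $T\subseteq\Omega$ covers the $i$th coordinate of $\alpha$, for every $i$. Put
\[
  G=\{(i,j)\in T:j\geq1,\ (i,j-1)\notin T\}.
\]
If $T^*\supseteq T$ and $y\in\cB(T^*)$ has the same digits as $\alpha$ on $G$, then $y+\alpha\in\cB(T^*)$.
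\end{lemma}

\begin{proof}
First let $T^*=T$, and work in one row. Let $[a,b)$ be a maximal interval outside $T$. Then $b$ is a position of $G$, and $\alpha_a=\cdots=\alpha_b$. If this digit is $0$, no carry leaves position $b$, and the sum vanishes on $[a,b)$. If it is $1$, a carry leaves position $b$. Every position of $[a,b)$ then computes $1+0+1$, so the sum again vanishes there.

In general, add the digits of $y$ in $T^*\setminus T$ last. They fall on zeros and create no carries.
\end{proof}

\subsection{The Weighted Count}

\begin{proposition}\label{prop:entropy}
Let $0<\gamma\leq(t-1)/(18m)$ and $0<\eps_i\leq\gamma^4/6$, and put $p_i=48\eps_i/\gamma^3$. Then
\[
  \sum_{\xi\in\cD}\prod_iM_{\eps_i}(\xi_i)\leq(128/\gamma^2)^m\,2^{\,n\sym_t(p)} .
\]
\end{proposition}

\begin{proof}
For each $\xi\in\cD$ and each $i$, fix intervals $I_{i,0},\ldots,I_{i,k_i}$ in row $i$ by applying Lemma~\ref{lem:cover} to $\xi_i$ and $\eps_i$. Let $T\subseteq\Omega$ be the union of all these intervals, $L$ their total length, and $K=\sum_ik_i$. The set $G$ of Lemma~\ref{lem:guard} has at most $K+m$ elements. All these objects are functions of $\xi$.

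With $\lambda_i=16\eps_i/\gamma\leq1$, the sum to be bounded is at most $(16/\gamma)^mZ$, where
\[
  Z=\sum_{\xi\in\cD}2^{-(1-8\gamma)L}\prod_i(\lambda_i/4)^{k_i}.
\]
Choose $\Xi\in\cD$ with probability proportional to its term in $Z$. Then
\begin{equation}\label{eq:gibbs}
  \log Z=H(\Xi)-\sum_i\EE k_i\log(1/\lambda_i)-2\,\EE K-(1-8\gamma)\,\EE L .
\end{equation}

\emph{Step 1: revealing the cover among decoys.}
Independently of $\Xi$, form a random family $\cN$ that contains each nonempty interval $I$ of row $i$ independently with probability $\lambda_i2^{-\gamma|I|}$. Let $U$ be the union of its members. A position in row $i$ belongs to $U$ with probability at most
\[
  \lambda_i\sum_{d\geq1}d\,2^{-\gamma d}\leq3\lambda_i/\gamma^2=p_i .
\]
Since $p_i\leq8\gamma$, we have $\sum_ip_i\leq(t-1)/2$.

Let $\cI$ record the final intervals $I_{1,0},\ldots,I_{m,0}$ and the family $\cN\cup\{I_{i,v}:v\geq1\}$, without saying which members came from $\Xi$. It determines $T^*=T\cup U$.

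The information $I(\Xi;\cI)$ is at most the expected relative entropy of the law of $\cI$ given $\Xi$ with respect to any fixed law. In the fixed law, let the family be distributed as $\cN$, and let the final intervals independently have length $d\geq1$ with probability $(2^\gamma-1)2^{-\gamma d}$. Given $\Xi$, the actual family is distributed as $\cN$ conditioned to contain the intervals $I_{i,v}$ with $v\geq1$. Each of them contributes $\log(1/\lambda_i)+\gamma|I_{i,v}|$. As $2^\gamma-1\geq\gamma/2$, we get
\begin{equation}\label{eq:info}
  I(\Xi;\cI)\leq m\log(2/\gamma)+\gamma\,\EE L+\sum_i\EE k_i\log(1/\lambda_i).
\end{equation}

\emph{Step 2: the remaining entropy.}
Given $\Xi$ and $\cI$, choose $Y$ uniformly among the points of $\cB(T^*)$ that agree with $\Xi/N$ on $G$. Put $Y'=Y+\Xi/N$. Then $[Y']=[Y]$, and $Y'\in\cB(T^*)$ by Lemma~\ref{lem:guard}. Let $h=\EE|T^*|+m\log N$. Both $H(Y\mid\cI)$ and $H(Y'\mid\cI)$ are at most $h$.

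Given $\Xi$ and $\cI$, the point $Y$ is a translate of $Y_{T^*\setminus G}$. By~\eqref{eq:nu} and the monotonicity of $\nu$,
\[
  H(Y\mid\Xi,\cI)=h-\EE|G|,\qquad
  H([Y]\mid\Xi,\cI)\geq h-\EE|G|-\EE\,\nu(T^*).
\]
The first relation gives $I(\Xi;Y\mid\cI)\leq\EE|G|$. The second gives
\begin{align*}
  H(\Xi\mid Y,\cI)=H(Y'\mid Y,\cI)&\leq H(Y'\mid[Y'],\cI)\\
  &=H(Y'\mid\cI)-H([Y]\mid\cI)\leq\EE|G|+\EE\,\nu(T^*).
\end{align*}
Add these two bounds. Then apply Lemma~\ref{lem:shearer} conditionally on $\Xi$, using $|T|\leq L$ and $(t-1)/(2m)\geq9\gamma$. The result is
\begin{equation}\label{eq:rest}
  H(\Xi\mid\cI)\leq2\,\EE K+2m+(1-9\gamma)\,\EE L+n\sym_t(p).
\end{equation}

Substitute the sum of~\eqref{eq:info} and~\eqref{eq:rest} for $H(\Xi)$ in~\eqref{eq:gibbs}. Every expectation cancels, leaving $\log Z\leq m\log(8/\gamma)+n\sym_t(p)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}
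Put
\[
  \gamma=\frac t{36m},\qquad K_0=\frac{128}{\gamma^2},\qquad
  \eps_0=\frac{\gamma^4}{10}\,n^{-1/t},\qquad \eps_i'=K_0\eps_i+\eps_0 .
\]
Then $\gamma\leq\min\{1/36,(t-1)/(18m)\}$ and $\Gamma\geq\gamma^{-9}$. It follows that $\eps_i'\leq\gamma^4/6$.

Consider the $\xi\in\cD$ with a given nonempty support $A$; necessarily $|A|\geq t$. For $\xi_i\neq0$ we have $M_{\eps_i}(\xi_i)\leq(\eps_i/\eps_i')M_{\eps_i'}(\xi_i)$, because this polynomial has no constant term. Apply Proposition~\ref{prop:entropy}, with the parameters $\eps_i'$, to the subgroup of $\cD$ supported in $A$, viewed inside $R^A$. The contribution of $A$ is at most
\[
  5^{m-|A|}\cdot\prod_{i\in A}\frac{K_0\eps_i}{\eps_i'}\cdot2^{\,n\sym_t(p')},
  \qquad p'=(48\eps_i'/\gamma^3)_{i\in A}.
\]
Every factor of the middle product is at most $1$. Keeping $t$ of them and using the arithmetic--geometric mean inequality bounds the product by $(K_0m\bar\eps/(t\eps_0))^t\leq u$. Moreover,
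\[
  n\sym_t(p')\leq n\Bigl(\frac et\sum_{i\in A}p_i'\Bigr)^t
  \leq n\bigl(4\gamma^{-4}(K_0\bar\eps+\eps_0)\bigr)^t\leq\max(u,1).
\]
Summing over $A$ gives at most $6^mu\,2^{u+1}\leq12^mue^u$.\qed

\section{Cancellation at Large Angles}\label{sec:large}

Call $g\colon R\to\mathbb C$ a \emph{digit product of angle $\theta\in[-\pi,\pi]$} if $g(x)=\prod_{j<n}\phi(x_j)$, where $0<|\phi(0)|,|\phi(1)|\leq1$ and $\phi(1)/\phi(0)$ has argument $\theta$. For $|b|\leq\beta$, the function $e^{-\beta n/2}f_{b+\imath\theta}$ is an example.

\begin{proposition}\label{prop:large}
There is an absolute $C_1\geq1$ with the following property. Let $3\leq t\leq m$, and let $X$ be uniform on a coset of a code $\cC$ with dual distance at least $t$. Let $A\subseteq[m]$ have size $\lfloor(t-1)/2\rfloor$. Suppose that $|g_i|\leq1$ for all $i$, and that $g_i$ is a digit product of angle $\theta_i$ for $i\in A$. Then
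\[
  \Bigl|\EE\prod_ig_i(X_i)\Bigr|\leq\prod_{i\in A}5\exp\bigl(-n\theta_i^2/C_1^{m/t}\bigr).
\]
\end{proposition}

Take $X=(x,y,x+y)$ and let $g_2,g_3$ be characters. We obtain, as a special case,
\begin{equation}\label{eq:sup}
  |\widehat{f_{b+\imath\theta}}(\xi)|\leq5\exp(\beta n/2-n\theta^2/C_1)\qquad(|b|\leq\beta,\ \xi\in R).
\end{equation}

For a probability measure $\mu$ on $R$ and $d\geq1$, define
\[
  \square_\mu^d(g)=\EE\prod_{\omega\in\{0,1\}^d}\mathsf C^{|\omega|}g\bigl(x+h_1^{\omega_1}+\cdots+h_d^{\omega_d}\bigr).
\]
Here $\mathsf C$ is complex conjugation, $x$ is uniform on $R$, the $h_k^0,h_k^1$ have law $\mu$, and all variables are independent. This quantity is real and nonnegative.

\begin{lemma}\label{lem:box}
For each $d\geq1$ there is $\mu$ such that $\square_\mu^d(g)\leq5\exp(-n\theta^2/C^d)$ for every digit product $g$ of angle $\theta$.
\end{lemma}

\begin{proof}
Choose $a$ with $d\leq2^a<2d$ and put $\ell=a+3$. We may assume $n\geq8\ell$, since otherwise the right side exceeds $1$. Let $V=\lfloor n/(2\ell)\rfloor-1\geq n/(4\ell)$. Let $\mu$ be the law of $\sum_{v=1}^V\kappa_v2^{\ell v}$, where the $\kappa_v$ are independent fair bits.

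Put $\Delta(y)=\sum_{r=0}^d(-1)^r\binom dr\wt(y+r)$. For $1\leq r\leq d$ we have $\wt(2^{a+1}-r)=\wt(2^a-r)+1$, while $\wt(2^{a+1})=\wt(2^a)$. Therefore
\[
  \Delta(2^{a+1}-d)-\Delta(2^a-d)=\pm1 .
\]
So we can choose $y\in\{2^a-d,\,2^{a+1}-d\}$ such that $\theta\Delta(y)$ is at distance at least $|\theta|/2$ from $2\pi\ZZ$.

A sum of $d$ samples from $\mu$ is less than $\Lambda=2^{\ell(V+1)}\leq2^{n/2}$. Restrict $x$ to $[0,\Lambda(\lfloor N/\Lambda\rfloor-1))$. This discards a proportion at most $4\cdot2^{-n/2}$. Now no reduction modulo $N$ occurs, and the lowest $\ell(V+1)$ digits of $x$ are uniform.

Call $v\in[V]$ \emph{good} if digit $\ell v-1$ of $x$ is $0$ and the $\ell-1$ digits starting at position $\ell v$ represent $y$. These events are independent and have probability $2^{-\ell}$.

At a vertex $\omega$, we add to $x$ the number $\sum_v\sigma_v(\omega)2^{\ell v}$, where $\sigma_v(\omega)=\sum_k\kappa_{k,v}^{\omega_k}\in[0,d]$. The terms below $v$ total less than $2^{\ell v-1}$, so no carry enters a good window. None leaves it, because $y+d<2^{\ell-1}$. Thus a good window represents $y+\sigma_v(\omega)$, and no other digit depends on the bits $\kappa_{k,v}^0,\kappa_{k,v}^1$.

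Condition on $x$ and on the bits belonging to the other windows. The average becomes a constant of modulus at most $1$ times one local average for each good $v$. In a local average, a term with $\kappa_{k,v}^0=\kappa_{k,v}^1$ for some $k$ lies in $[0,1]$. The other terms have total probability $2^{-d}$ and a common modulus at most $1$. Their arguments are $\pm\theta\Delta(y)$, with the two signs equally likely. The local average therefore has modulus at most
\[
  1-2^{-d}+2^{-d}\cos(\theta/2)\leq1-2^{-d}\theta^2/20 .
\]
Averaging over $x$ gives
\[
  \square_\mu^d(g)\leq4\cdot2^{-n/2}+\bigl(1-2^{-\ell-d}\theta^2/20\bigr)^V .
\]
Since $2^\ell<16d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $d=\lceil3m/t\rceil\leq4m/t$, and take $\mu$ from Lemma~\ref{lem:box}. As $t-1-|A|\geq t/3$, we can partition $[m]\setminus A$ into possibly empty sets $J_1,\ldots,J_d$ with $|A\cup J_k|\leq t-1$. The projection of $\cC$ to $A\cup J_k$ is onto. Hence for each $h\in R^A$ we can fix $c_k(h)\in\cC$ that equals $h$ on $A$ and vanishes on $J_k$.

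Let $h_1,\ldots,h_d\in R^A$ have independent coordinates of law $\mu$. Replacing $X$ by $X+\sum_kc_k(h_k)$ does not change its law. For fixed $X$, the factors indexed by $J_k$ do not depend on $h_k$. Apply Cauchy--Schwarz once for each $k$, duplicating $h_k$ and discarding those factors, and then apply Jensen's inequality in $X$. Since the $X_i$ with $i\in A$ are independent and uniform, this gives
\[
  \Bigl|\EE\prod_ig_i(X_i)\Bigr|^{2^d}\leq\prod_{i\in A}\square_\mu^d(g_i).
\]
Now use Lemma~\ref{lem:box} and take roots.
\end{proof}

\section{Proof of the Pointwise Estimate}\label{sec:point}

We prove Theorem~\ref{thm:point}. The constants $C$ below do not depend on $C_0$. Define
\begin{equation}\label{eq:Phi}
  \Phi(\zeta)=\sum_w(P(w)-Q(w))\prod_ie^{\zeta_i(w_i-n/2)}
  =\sum_{\xi\in\cD\setminus\{0\}}\e(\xi\cdot x^0/N)\prod_i\widehat{f_{\zeta_i}}(\xi_i),
\end{equation}
where the second equality is~\eqref{eq:dual}. Put $B=\prod_i\cosh(b_i/2)^n\geq1$. By orthogonality, it suffices to show that
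\begin{equation}\label{eq:goal}
  \int_{[-\pi,\pi]^m}|\Phi(b+\imath\theta)|\,d\theta\leq C^mB\,n^{-m/2}\,n\beta^t
\end{equation}
and then to take $C_0\geq C$. Set
\[
  \rho=m/t,\qquad\Gamma=(72\rho)^9,\qquad\tau=(2\Gamma)^{-3}/60,\qquad\kappa=\tau^2/C_1^\rho .
\]
Note that $(2\Gamma)^t\leq C^m$ and $\kappa\geq C^{-\rho}$. The hypothesis $\eta\leq1$ implies $\beta\leq C_0^{-\rho}$. For large $C_0$, therefore,
\begin{equation}\label{eq:beta}
  \beta\leq\kappa/(100\rho)\leq\tau,\qquad n(2\Gamma\beta)^t\leq1,\qquad n\beta\geq\sqrt n\geq\ln n .
\end{equation}
Let $\cL=\{i:|\theta_i|>\tau\}$, $l=|\cL|$, and $a=\lfloor(t-1)/2\rfloor\geq t/4$. There are $2^m$ choices of $\cL$, so it is enough to prove~\eqref{eq:goal} on the region corresponding to each one.

\subsection{Many Large Angles}
Suppose $l\geq a$. Apply Proposition~\ref{prop:large}, with $A\subseteq\cL$, both to $\cC$ and to the code $R^m$. By~\eqref{eq:beta}, $n\kappa a\geq25mn\beta$, and so
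\[
  |\Phi(b+\imath\theta)|\leq2e^{\beta mn/2}(5e^{-n\kappa})^a\leq2\cdot5^me^{-24mn\beta}\leq2\cdot5^mn^{-24m}.
\]
This suffices, since $\beta^t\geq n^{-m/2}$.

\subsection{Few Large Angles}
Suppose $l<a$, and write $\zeta=b+\imath\theta$. For $i\in\cL$, \eqref{eq:sup} and~\eqref{eq:beta} give
\[
  |\widehat{f_{\zeta_i}}|\leq5n^{-1}e^{-n\beta}.
\]
For $i\notin\cL$, put $\eps_i=\beta+|\theta_i|\leq1/\Gamma$. We have $|\tanh(\zeta_i/2)|\leq\eps_i$ and $|\cosh(\zeta_i/2)|^2=\cosh^2(b_i/2)-\sin^2(\theta_i/2)$. Thus~\eqref{eq:walsh} gives
\[
  |\widehat{f_{\zeta_i}}|\leq\cosh(b_i/2)^n\,e^{-n\theta_i^2/30}\,M_{\eps_i}.
\]

Deleting the coordinates in $\cL$ is injective on $\cD$. The image has length $m'=m-l$ and distance at least $t'=t-l\geq\max(3,t/2)$. Since $m'/t'\leq2\rho$, Proposition~\ref{prop:small} applies to it with our $\Gamma$. Let
\[
  \sigma^2=\frac1{m'}\sum_{i\notin\cL}\theta_i^2\leq\tau^2,\qquad u_0=n(2\Gamma\beta)^{t'} .
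\]
The quantity $u$ in that proposition is at most $n(2\Gamma\max(\beta,\sigma))^{t'}$. We bound it in two ways:
\begin{align*}
  u&\leq u_0+n(2\Gamma\sigma)^3\leq u_0+n\sigma^2/60,\\
  u&\leq u_0\max(1,\sqrt n\,\sigma)^{m'}\leq C^mu_0\,e^{m'n\sigma^2/120}.
\end{align*}
Use the first bound in $e^u$ and the second in the factor $u$. Then~\eqref{eq:Phi} yields
\[
  |\Phi(\zeta)|\leq C^mB\,n^{-l}\,u_0\,e^{u_0-ln\beta}\prod_{i\notin\cL}e^{-n\theta_i^2/120}.
\]
If $l=0$, then $u_0\leq1$ by~\eqref{eq:beta}. If $l\geq1$, then $u_0\leq n(2\Gamma\beta)^3\leq n\beta$. In both cases $e^{u_0-ln\beta}\leq e$. The integral over this region is therefore at most
\[
  C^mB\,n^{-l}\,n\beta^{t-l}\,n^{-m'/2}=C^mB\,n^{-m/2}\,n\beta^t\,(\sqrt n\,\beta)^{-l}.
\]
As $\sqrt n\,\beta\geq1$, this proves~\eqref{eq:goal} and the theorem.\qed

\section{Tightness of the Bounds}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. In this section constants may depend on $c_1,\ldots,c_t$, and $N$ is large. Here $m=t$ and $\cD=\{(c_1\xi,\ldots,c_t\xi):\xi\in R\}$.

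Let $F(x)=2\wt(x)-n=\sum_j\chi_{\{j\}}(x)$, and define the real-valued function
\[
  \psi(s)=\sum_{\xi\neq0}\e(s\xi/N)\prod_i\widehat F(c_i\xi).
\]
Proposition~\ref{prop:small} shows that $\sum_{\xi\neq0}\prod_iM_\eps(c_i\xi)\ll1$ at $\eps=36^{-9}n^{-1/t}$. This sum is a polynomial in $\eps$ with nonnegative coefficients and no term of degree below $t$. Its term of degree $t$ gives
\begin{equation}\label{eq:l1}
  \sum_\xi|\widehat\psi(\xi)|\ll n .
\end{equation}
Its higher terms, together with~\eqref{eq:walsh} and~\eqref{eq:Phi}, give
\begin{equation}\label{eq:taylor}
  \Phi(b,\ldots,b)=\cosh(b/2)^{nt}\Bigl(z^t\psi(s)+O\bigl((n^{1/t}z)^{t+1}\bigr)\Bigr)
\end{equation}
for $0<b\leq\eps$, where $z=\tanh(b/2)$.

\begin{lemma}\label{lem:psi}
Some $s\in R$ satisfies $\psi(s)\gg n$.
\end{lemma}

\begin{proof}
Suppose first that $\xi=kN/2^{j+1}+\vartheta$, with $k$ odd, $1\leq j+1\leq n/2$, and $|\vartheta|\leq1/2$. Average $\chi_{\{j'\}}(x)\e(-kx/2^{j+1})$ over an aligned block of length $2^{\lfloor n/2\rfloor}$. The factor from digit $j$ vanishes unless $j'=j$. For $j'=j$ the average is the same on every block, and its modulus is $2^{-j}/|\sin(\pi k/2^{j+1})|\geq2/(\pi|k|)$. The remaining phase $\e(-\vartheta x/N)$ varies by $O(2^{-n/2})$ on a block, and $|\int_0^1\e(-\vartheta y)\,dy|\geq2/\pi$. Hence
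\begin{equation}\label{eq:Fhat}
  |\widehat F(\xi)|\geq\frac4{\pi^2|k|}-O(n2^{-n/2}).
\end{equation}

Let $c_*=\max_i|c_i|$, and fix $j_0$ with $2^{j_0}\geq30c_*^2$. Let $j$ run over the multiples of $j_0$ in $[j_0,n/2]$. By Dirichlet's theorem there are integers $\xi_j$ and $1\leq k_j\leq2c_*$ with
\[
  |\xi_j-k_jN/2^j|\leq1/(2c_*).
\]
After reducing $c_ik_j/2^j$ to lowest terms, \eqref{eq:Fhat} applies to each $c_i\xi_j$ with $|k|\leq2c_*^2$. So $|\widehat\psi(\xi_j)|\gg1$.

The $\xi_j$ are positive, at most $N/10$, and decrease by a factor of at least $5$ at each step. Their combinations with coefficients in $\{-1,0,1\}$ are thus distinct modulo $N$. For $0<\lambda\leq1/2$, the Riesz product
\[
  \Pi(s)=\prod_j\bigl(1+2\lambda\cos(2\pi s\xi_j/N+\arg\widehat\psi(\xi_j))\bigr)
\]
is nonnegative and has mean $1$. Its Fourier coefficients other than those at $0$ and $\pm\xi_j$ have modulus at most $\lambda^2$. Therefore
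\[
  \max_s\psi(s)\geq\frac1N\sum_s\psi(s)\Pi(s)
  \geq2\lambda\sum_j|\widehat\psi(\xi_j)|-\lambda^2\sum_\xi|\widehat\psi(\xi)| .
\]
There are $\gg n$ indices $j$. By~\eqref{eq:l1}, a small constant $\lambda$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $s$ from Lemma~\ref{lem:psi}. Let $\sqrt n\leq D\leq cn^{1-1/t}$, and put
\[
  b=D/n,\qquad B=\cosh(b/2)^{nt},\qquad v_i=w_i-n/2,\qquad v_*=\tfrac n2\tanh(b/2)\leq D/4 .
\]
If $c$ is small, \eqref{eq:taylor} gives
\begin{equation}\label{eq:tilted}
  \sum_w(P_s(w)-Q(w))\,e^{b\sum_iv_i}\gg Bnb^t .
\end{equation}

Apply Theorem~\ref{thm:point} with $\beta=2b$ and $b_i=b+n^{-1/2}\sgn(v_i-v_*)$. The function $y\mapsto n\ln\cosh(y/2)$ has derivative $v_*$ at $b$ and second derivative at most $n/4$. Hence
\[
  |P_s(w)-Q(w)|\,e^{b\sum_iv_i}\ll Bnb^t\prod_in^{-1/2}e^{-|v_i-v_*|/\sqrt n}.
\]
For a large constant $A$, the terms of~\eqref{eq:tilted} outside the box $\mathcal W=\{w:\max_i|v_i-v_*|\leq A\sqrt n\}$ thus contribute at most half of its lower bound. Consequently
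\begin{equation}\label{eq:box}
  \sum_{w\in\mathcal W}|P_s(w)-Q(w)|\,e^{b\sum_iv_i}\gg Bnb^t .
\end{equation}

When $D=\sqrt n$, the exponential is bounded on $\mathcal W$, and (1) follows. In general $\sum_wQ(w)e^{b\sum_iv_i}\leq2^tB$, because $N>2^{n-1}$. Comparing this with~\eqref{eq:box} gives a point of $\mathcal W$ as in (2).

Finally, the Shamir shares at $1,\ldots,t$ form a uniform solution of
\[
  \sum_{i=1}^t(-1)^{i-1}\binom tix_i=s .
\]
The law $Q$ is the average of $P_{s'}$ over all secrets $s'$. By (1) and convexity, some $s'$ has $\SD(P_s,P_{s'})\gg n^{1-t/2}$. Observing the other shares cannot reduce this distance, and Theorem~\ref{thm:leak} supplies the matching upper bound.
\end{proof}

\end{document}
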